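\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ga}{\Gamma}
\newcommand{\Ce}{\tilde{\mathcal{C}}}
\newcommand{\Co}{\mathcal{C}^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nd}[1]{\mathsf{#1}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Lipschitz bounds for the PoA\\ in non-atomic congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

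\begin{document}
\maketitle

\begin{abstract}
Wu and M\"ohring proved that the price of anarchy (PoA), as a function of both
the demands and the cost functions, is pointwise H\"older continuous with
exponent $\frac12$ at every non-atomic congestion game with Lipschitz continuous
cost functions. They conjectured that the exponent is $1$. We prove this
conjecture and show that no game admits a larger exponent. When only the cost
functions change, no Lipschitz assumption is needed, and we determine the best
Lipschitz constant of the equilibrium cost exactly, for every combinatorial
structure and every demand vector. Per unit of demand, its worst-case value is
$m^{(1/2+o(1))m}$ for games with $m$ resources, and $2^{\Theta(\nu n)}$ for
networks with $n$ nodes and $\nu\ge2$ origins. We also show that $\frac12$ is the
largest exponent that holds with a constant polynomial in $m$, and we sharpen
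convergence rates of the PoA for growing demands.
\end{abstract}

\section{Introduction}

The \emph{price of anarchy} (PoA) compares the total cost of selfish routing with
the least possible total cost \cite{RT}. In a real network it has to be computed
from estimated demands and estimated cost functions. One therefore wants to know
how an error of size $\epsilon$ in these data affects the result.

Wu and M\"ohring \cite{WM} made this question precise by a metric on the space of
all games with a given combinatorial structure. Their main theorem bounds the
change of the PoA by $O(\sqrt\epsilon)$ at each game with Lipschitz continuous
cost functions. They obtained $O(\epsilon)$ in two special cases: all cost
functions are constant, or all have continuous and strictly positive derivatives.
This leaves out the standard BPR functions $p+qx^4$, and every game that mixes
constant and increasing costs, such as Pigou's. They conjectured that
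$O(\epsilon)$ holds for all Lipschitz continuous cost functions. They also asked
whether $\frac12$ is tight for fixed demands, and when the upper and lower
derivatives of the PoA agree (Open Questions~4.1 and~4.2 in the arXiv version).

\subsection{Our contribution}

We prove the conjecture and answer both questions.

Our main result, Theorem~\ref{thm:main}, is an inequality between the PoAs of two
\emph{arbitrary} games. If their cost functions differ by $\epsilon$ and their
demands by $\delta$, then the PoA changes by $O(\epsilon+\delta+\omega(\delta))$,
where $\omega$ is the modulus of continuity of the cost functions of the first
game. Lipschitz continuous cost functions thus give the exponent $1$. For
arbitrary continuous cost functions the exponent is still $1$ when the demands
are fixed, and also, under simultaneous changes, at almost every demand vector
(Corollary~\ref{cor:main}).

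These exponents are optimal (Theorem~\ref{thm:sharp}). The term $\omega(\delta)$
cannot be reduced. Moreover, at \emph{every} game the lower derivative of the PoA
is zero and the upper derivative is positive, so the two never agree.

The key is Theorem~\ref{thm:slice}, which identifies the best Lipschitz constant
of the equilibrium cost for a fixed demand vector $d$. It equals a combinatorial
quantity $\kappa(d)$, the largest $\ell_1$-norm of a signed flow that lives on a
system of shortest paths and has minimal support. The proof does not pass through
approximate equilibria, which cause the square root in \cite{WM}. It compares two
exact equilibria in the same face of the load polytope by a weighted least
squares problem, whose solution is bounded independently of the weights.

We then determine how large the constants can be. For normalized games with $m$
resources, the best H\"older constant for the exponent $\gamma\in(\frac12,1]$ is
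$m^{(\gamma-1/2+o(1))m}$, while it is $O(m)$ for $\gamma=\frac12$
(Theorem~\ref{thm:general}). So $\frac12$ is not tight on any fixed structure, but
it is tight among bounds with constants of moderate size. For networks with $n$
nodes and $\nu\ge2$ origins in which all paths are allowed, the worst case of
$\kappa(d)$ per unit of demand is $2^{\Theta(\nu n)}$
(Theorem~\ref{thm:network}).

\subsection{Related work}

\subsubsection{Sensitivity with respect to the demands}
Englert et al.\ \cite{EFO} and Takalloo and Kwon \cite{TK} treated proportional
changes of the demands for polynomial cost functions. Cominetti et al.\
\cite{CDS1,CDS2} studied the differentiability of the PoA along curves of
demands. Recently, Wang et al.\ \cite{WSW} addressed the differentiability
question of \cite{WM} on the whole demand space. They showed, among other things,
that the PoA is differentiable at almost every demand vector when each $\tau_a$
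is $C^1$ and each $x\tau_a(x)$ is convex. In these results the cost functions are
fixed. Our proof of Corollary~\ref{cor:main}c) uses Mignot's theorem in the same
way as \cite{WSW}.

\subsubsection{Sensitivity with respect to the cost functions}
Directional derivatives of equilibria in differentiable parametric models are
obtained from a linearized problem, see \cite{JP}. Our least squares problem is a
finite-difference relative of it.

Closest to our bounds on $\kappa(d)$ are the following works. Nikolova and
Stier-Moses \cite{NS} and Kleer and Sch\"afer \cite{KS} bounded the effect of
multiplicative cost deviations in networks with a single origin, by means of
alternating paths. Our bound for one origin is the additive analog of theirs. Lin
et al.\ \cite{LRTW} proved exponential upper bounds for Braess's paradox and the
maximum latency in multicommodity networks, and gave a two-commodity example with
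a lower bound of $2^{\Omega(n)}$. That example was adapted to cost deviations in
\cite{KS}. Our use of Cramer's rule, and the idea of amplifying a perturbation
along a linear recurrence, follow \cite{LRTW}. We know of no earlier exact
constant for general structures, and of no earlier lower bound
$2^{\Omega(\nu n)}$.

Cheng and Jiang \cite{CJ} recently showed that, for polynomial costs of fixed
degree, the worst-case relative cost difference between an exact and a
$(1+\epsilon)$-approximate equilibrium, over all congestion games, has order
$\sqrt\epsilon$. This concerns a tolerance on paths, whereas we perturb arcs.

\subsubsection{Tools from linear algebra}
Lemma~\ref{lem:basic}a) is a known property of weighted least squares, due to
Dikin and to Ben-Tal and Teboulle \cite{BT}, see also \cite{FS}. We include a
proof. The quantity $\kappa(d)$ is akin to the circuit imbalance measures of
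linear programming \cite{ENV}. Theorem~\ref{thm:general} uses the ill-conditioned
matrices of Alon and V\~u \cite{AV}.

\subsection{Outline of the paper}
Section~\ref{sec:model} fixes the model and defines $\kappa(d)$.
Section~\ref{sec:lip} proves the Lipschitz bounds and their optimality.
Section~\ref{sec:size} analyzes the size of the constant.
Section~\ref{sec:app} treats growing demands, and Section~\ref{sec:sum} concludes.

\section{Model and preliminaries}\label{sec:model}

\subsection{The model}

We use the model of \cite{WM}. A \emph{combinatorial structure} consists of a set
$A$ of $m$ arcs, a finite set $\K$ of origin-destination (O/D) pairs, and for each
$k\in\K$ a set $\S_k$ of at least two paths. We put $\S=\bigcup_k\S_k$. Except in
Section~\ref{sec:networks}, no graph is needed. Arcs may be abstract resources and
paths may be arbitrary non-empty subsets of $A$, provided that no member of $\S_k$
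contains another one. This proviso is automatic for loop-free paths in a network,
and it is used only in Theorem~\ref{thm:sharp}a).

A \emph{generalized game} $\ga=(\tau,d)$ consists of continuous non-decreasing
cost functions $\tau_a:[0,\infty)\to[0,\infty)$, $a\in A$, and a demand vector
$d\in[0,\infty)^\K$ with total demand $T(d)=\sum_kd_k>0$. It is a \emph{game} if
$\tau_a(t)>0$ for all $a$ and all $t\in(0,T(d)]$.

A \emph{flow} $f\ge0$ distributes each $d_k$ over $\S_k$. Its \emph{load} is
$x=\sum_sf_s\one_s\in\R^A$, where $\one_s$ is the incidence vector of $s$. The
loads form the polytope
\[
P(d)=\sum_{k\in\K}d_k\conv\{\one_s:s\in\S_k\}\subseteq[0,T(d)]^A .
\]
We write $\tau(x)=(\tau_a(x_a))_{a\in A}$ and
$\ell(d)=\max_{x\in P(d)}\|x\|_1\le m\,T(d)$.

\subsection{Equilibria, optimality and the PoA}

The total cost of a load $x$ is $\ip{\tau(x)}{x}$. Its minimum over $P(d)$ is
denoted by $\Co(\ga)$, and a minimizer is a \emph{social optimum} (SO). A load $x$
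is a \emph{Wardrop equilibrium} (WE) if
\begin{equation}\label{eq:WE}
\ip{\tau(x)}{x}\le\ip{\tau(x)}{y}\qquad\text{for all }y\in P(d),
\end{equation}
that is, if its flow uses only shortest paths for the arc lengths $\tau(x)$. It is
classical that a WE exists and that $\tau(x)$ is the same for all of them, see
\cite{RT,WM}. So the \emph{user costs}
$L_k(\ga)=\min_{s\in\S_k}\ip{\tau(x)}{\one_s}$ and the WE cost
$\Ce(\ga)=\ip{\tau(x)}{x}=\ip{L(\ga)}{d}$ are well defined. The PoA of a game is
$\rho(\ga)=\Ce(\ga)/\Co(\ga)$. For two games we have
\begin{equation}\label{eq:quot}
\Co(\ga')\big(\rho(\ga')-\rho(\ga)\big)
=\big(\Ce(\ga')-\Ce(\ga)\big)-\rho(\ga)\big(\Co(\ga')-\Co(\ga)\big).
\end{equation}

For fixed $d$, the map $\tau\mapsto\Ce(\tau,d)$ is continuous under uniform
convergence on $[0,T(d)]$. Indeed, $P(d)$ is compact and \eqref{eq:WE} passes to
the limit.

\subsection{The game space}

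Let $\ga=(\tau,d)$ and $\ga'=(\sigma,d')$, and put $T=T(d)$ and $T'=T(d')$. The
distance of \cite{WM} is
\[
\|\ga-\ga'\|=\max\Big\{\|d-d'\|_\infty,\
\max_{a\in A,\ t\le\min\{T,T'\}}|\tau_a(t)-\sigma_a(t)|,\
\max_{a\in A}|\tau_a(T)-\sigma_a(T')|\Big\}.
\]
Games at distance $0$ are identified. The games with a given demand vector form a
\emph{demand slice}. On it the distance is the uniform distance on $[0,T]$, which
we write as $\|\tau-\sigma\|$. The PoA is \emph{pointwise H\"older continuous with
exponent $\gamma$ at $\ga$} if
$|\rho(\ga')-\rho(\ga)|=O(\|\ga-\ga'\|^\gamma)$ as $\ga'\to\ga$ in the space of
all games.

Put $\hat\tau_a(t)=\tau_a(\min\{t,T\})$ and
\begin{equation}\label{eq:epsdelta}
\epsilon=\max_{a\in A,\ t\le T'}|\sigma_a(t)-\hat\tau_a(t)|,\qquad
\delta=\|d-d'\|_1 .
\end{equation}
Then $\delta\le|\K|\,\|\ga-\ga'\|$ and $\epsilon\le\|\ga-\ga'\|$. For the latter,
note that $\sigma_a(t)$ lies between $\sigma_a(T)$ and $\sigma_a(T')$ when
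$T\le t\le T'$. Finally, let $\tau_{\max}=\max_a\tau_a(T)$ and
\[
\omega_\ga(\delta)=\max\big\{|\tau_a(t)-\tau_a(t')|:\
a\in A,\ t,t'\in[0,T],\ |t-t'|\le\delta\big\}.
\]
This is also a modulus of continuity of each $\hat\tau_a$ on $[0,\infty)$.

\subsection{Efficient faces and basic points}

For $u\in(0,\infty)^A$, let $F(u)$ be the face of $P(d)$ on which $\ip{u}{\cdot}$
is minimal. We call such faces \emph{efficient}. Let $W_F$ be the linear space
parallel to the affine hull $\aff F$. For $F=F(u)$ we have $u\perp W_F$, and $W_F$
is spanned by the vectors $\one_s-\one_{s'}$, where $s$ and $s'$ are $u$-shortest
paths of the same O/D pair with positive demand. The points of $\aff F$ are the
loads of \emph{signed} flows on these paths.

\begin{definition}
A point $\xi\in\aff F$ is \emph{basic} if no non-zero $z\in W_F$ has
$\supp z\subseteq\supp\xi$. We put
\[
\kappa(d)=\max\{\|\xi\|_1:\ F\text{ is an efficient face of }P(d),\
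\xi\in\aff F\text{ is basic}\}.
\]
\end{definition}

A basic point of $\aff F$ is determined by its support, so there are finitely
many. The number $\kappa(d)$ depends only on $d$ and the combinatorial structure.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[a)] Let $F$ be an efficient face and $D$ a diagonal matrix with non-negative
entries. Then some convex combination $\xi$ of basic points of $\aff F$ satisfies
$D\xi\perp W_F$.
\item[b)] $\kappa(d)\le m^{m/2+1}\,T(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Suppose first that all diagonal entries $D_a$ are positive. Let $\xi$ minimize
$\ip{\zeta}{D\zeta}$ over $\zeta\in\aff F$, so that $D\xi\perp W_F$. Consider the
polyhedron
\[
Q=\{\zeta\in\aff F:\ \sgn\zeta_a\in\{0,\sgn\xi_a\}\text{ for all }a\},
\]
which contains $\xi$. The function $\ip{D\xi}{\zeta}=\sum_aD_a|\xi_a||\zeta_a|$ is
constant on $Q$, so $Q$ is bounded. If $\zeta\in Q$, $z\in W_F$ and
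$\supp z\subseteq\supp\zeta$, then $\zeta\pm tz\in Q$ for small $t$. Hence every
vertex of $Q$ is basic, which proves the claim. For general $D$, apply this to
$D+\eta I$ and let $\eta\downarrow0$ along a suitable sequence. This is possible
because the convex hull of the basic points is compact.

b) Let $\xi\in\aff F$ be basic and $r=\dim W_F\le m-1$. Let the columns of
$Z\in\{0,\pm1\}^{A\times r}$ be a basis of $W_F$. The rows of $Z$ outside
$\supp\xi$ have rank $r$, so $r$ of them form an invertible matrix $Z_J$. For
$p\in F$ we get $\xi=p-ZZ_J^{-1}p_J$, and thus
\[
\xi_a\det Z_J=\det\begin{pmatrix}Z_J&p_J\\ Z_a&p_a\end{pmatrix}.
\]
Since $|\det Z_J|\ge1$ and $p\in[0,T(d)]^A$, Hadamard's inequality gives
$|\xi_a|\le m^{m/2}T(d)$.
\end{proof}

\section{Lipschitz continuity of the PoA}\label{sec:lip}

Theorem~\ref{thm:main} is our main result. It holds for all pairs of games,
whether or not they are close.

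\begin{theorem}\label{thm:main}
Let $\ga=(\tau,d)$ and $\ga'=(\sigma,d')$ be two games, with $\epsilon$ and
$\delta$ as in \eqref{eq:epsdelta}. Then
\[
|\rho(\ga')-\rho(\ga)|\le
\frac{\big(\kappa(d')+\rho(\ga)\,\ell(d')\big)\big(\epsilon+\omega_\ga(\delta)\big)
+\big(1+\rho(\ga)\big)\,m\,\tau_{\max}\,\delta}{\Co(\ga')} .
\]
\end{theorem}

The case $\alpha=1$ of Corollary~\ref{cor:main}a) is the conjecture of \cite{WM}.
Part b) answers their Open Question~4.1 in the negative.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[a)] If the cost functions of a game $\ga=(\tau,d)$ are H\"older continuous
on $[0,T(d)]$ with exponent $\alpha\in(0,1]$, then the PoA is pointwise H\"older
continuous with exponent $\alpha$ at $\ga$.
\item[b)] The PoA is locally Lipschitz continuous on every demand slice.
\item[c)] Let the $\tau_a$ be arbitrary continuous non-decreasing cost functions
that are positive on $(0,\infty)$. For almost every $d\in(0,\infty)^\K$, the PoA
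is pointwise H\"older continuous with exponent $1$ at $(\tau,d)$.
\end{itemize}
\end{corollary}

We treat demand slices first, and then reduce a change of the demands to a change
of the cost functions.

\subsection{The exact constant on demand slices}

Theorem~\ref{thm:slice} shows that $\kappa(d)$ is the best Lipschitz constant of
the WE cost, and that affine cost functions already attain it.

\begin{theorem}\label{thm:slice}
Fix a combinatorial structure and a demand vector $d$ with $T(d)>0$.
\begin{itemize}
\item[a)] Any two generalized games $(\tau,d)$ and $(\sigma,d)$ satisfy
\[
|\Ce(\sigma,d)-\Ce(\tau,d)|\le\kappa(d)\,\|\tau-\sigma\| .
\]
\item[b)] There are games $(\tau,d)$ with positive affine cost functions and PoA
arbitrarily close to $1$, and a non-zero $e\in\{0,\pm1\}^A$, such that
$\Ce(\tau+\epsilon e,d)-\Ce(\tau,d)=\kappa(d)\,\epsilon$ for all sufficiently
small $\epsilon>0$.
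\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:slice}a)]
By continuity of $\Ce$ we may add a small constant to all cost functions, and so
assume that they are positive. Put $\epsilon=\|\tau-\sigma\|$ and
$\kappa=\kappa(d)$. For $t\in[0,1]$ let $\tau^t=(1-t)\tau+t\sigma$ and
$h(t)=\Ce(\tau^t,d)$. Choose a WE $x^t$ of $(\tau^t,d)$ and put
$u^t=\tau^t(x^t)$. By \eqref{eq:WE}, $x^t$ lies in the efficient face
$F^t=F(u^t)$. Hence
\begin{equation}\label{eq:anyxi}
h(t)=\ip{u^t}{\xi}\qquad\text{for every }\xi\in\aff F^t .
\end{equation}

Suppose that $F^t=F^{t'}=F$. Then $z=x^{t'}-x^t$ lies in $W_F$. Each $\tau^t_a$ is
non-decreasing, so $\tau^t(x^{t'})-\tau^t(x^t)=Dz$ for a diagonal matrix $D$ with
non-negative entries. Therefore
\[
u^{t'}-u^t=e+Dz,\qquad\text{where } e=\tau^{t'}(x^{t'})-\tau^t(x^{t'})
\text{ and }\|e\|_\infty\le\epsilon\,|t'-t| .
\]
Choose $\xi$ for this $D$ by Lemma~\ref{lem:basic}a). Then $\|\xi\|_1\le\kappa$
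and $\ip{Dz}{\xi}=\ip{z}{D\xi}=0$. So \eqref{eq:anyxi} yields
\begin{equation}\label{eq:sameface}
|h(t')-h(t)|=|\ip{e}{\xi}|\le\kappa\epsilon\,|t'-t| .
\end{equation}

It remains to pass between different faces. Since $h$ is continuous, there is a
largest $t^*\in[0,1]$ with $|h(t^*)-h(0)|\le\kappa\epsilon t^*$. Assume that
$t^*<1$. There are finitely many faces, so $F^{t_i}$ is constant along some
strictly decreasing sequence $t_i\to t^*$. Apply \eqref{eq:sameface} to $t_1$ and
$t_i$, and let $i\to\infty$. This gives
$|h(t_1)-h(t^*)|\le\kappa\epsilon(t_1-t^*)$, which contradicts the maximality of
$t^*$. Hence $t^*=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}b)]
Let $F=F(u)$ be an efficient face with a basic point $\xi\in\aff F$ of norm
$\|\xi\|_1=\kappa(d)$. Note that $\xi\ne0$, as $\ip{u}{\xi}>0$. Let $x$ be a point
of the relative interior of $F$. Put $e_a=\sgn\xi_a$, and let $D$ be diagonal with
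$D_a=1$ if $\xi_a=0$ and $D_a=0$ otherwise. For $0<\eta<\min_au_a/T(d)$ define
\[
\tau_a(t)=u_a+\eta D_a\,(t-x_a).
\]
These functions are positive and $\tau(x)=u$, so $x$ is a WE. As $\eta\to0$ they
converge uniformly to the constants $u_a$, and so $\rho(\tau,d)\to1$.

Since $\xi$ is basic, the form $\ip{z}{Dz}$ is positive definite on $W_F$. Hence
there is a $z\in W_F$ such that $w=e+\eta Dz$ is orthogonal to $W_F$. For small
$\epsilon>0$, the point $y=x+\epsilon z$ lies in $F$, and its cost vector under
$\tau+\epsilon e$ is $u+\epsilon w>0$. This linear function is constant on $F$.
For small $\epsilon$ it is strictly larger at each of the finitely many vertices
of $P(d)$ outside $F$. So $y$ is a WE of $(\tau+\epsilon e,d)$. Using $D\xi=0$, we
obtain
\[
\Ce(\tau+\epsilon e,d)-\Ce(\tau,d)=\ip{u+\epsilon w}{\xi}-\ip{u}{\xi}
=\epsilon\ip{e}{\xi}=\epsilon\,\kappa(d).\qedhere
\]
\end{proof}

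\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

Lemma~\ref{lem:both} bounds the two differences on the right of \eqref{eq:quot}.
Theorem~\ref{thm:main} follows from it at once.

\begin{lemma}\label{lem:both}
In the setting of Theorem~\ref{thm:main}, put $\eta=\epsilon+\omega_\ga(\delta)$.
Then
\begin{itemize}
\item[a)] $|\Ce(\ga')-\Ce(\ga)|\le\kappa(d')\,\eta+m\,\tau_{\max}\,\delta$,
\item[b)] $|\Co(\ga')-\Co(\ga)|\le\ell(d')\,\eta+m\,\tau_{\max}\,\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
A flow for $d$ can be turned into a flow for $d'$ as follows. If $d'_k<d_k$, scale
down the flow of pair $k$. Otherwise add $d'_k-d_k$ to any one path of $\S_k$. The
two loads $x\in P(d)$ and $x'\in P(d')$ then satisfy $\|x-x'\|_\infty\le\delta$,
and so
\begin{equation}\label{eq:transfer}
|\ip{\tau(x)}{x-x'}|\le m\,\tau_{\max}\,\delta,\qquad
\|\tau(x)-\hat\tau(x')\|_\infty\le\omega_\ga(\delta).
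\end{equation}
In the same way we find, for a given $x'\in P(d')$, an $x\in P(d)$ with
\eqref{eq:transfer}.

a) Let $x$ be a WE of $\ga$ and $u=\tau(x)$. Construct $x'$ by adding flow only to
$u$-shortest paths. Then $x'$ minimizes $\ip{u}{\cdot}$ over $P(d')$. Define
\[
\pi_a(t)=\max\{0,\ \hat\tau_a(t)+u_a-\hat\tau_a(x'_a)\}.
\]
Then $(\pi,d')$ is a generalized game with $\pi(x')=u$. So $x'$ is a WE of it, and
$\Ce(\pi,d')=\ip{u}{x'}$. By \eqref{eq:transfer}, this number is within
$m\tau_{\max}\delta$ of $\Ce(\ga)$, and $|\pi_a-\sigma_a|\le\eta$ on $[0,T(d')]$.
Now apply Theorem~\ref{thm:slice}a) to $(\pi,d')$ and $(\sigma,d')$.

b) Every pair $x,x'$ with \eqref{eq:transfer} satisfies
\[
|\ip{\sigma(x')}{x'}-\ip{\tau(x)}{x}|
\le|\ip{\sigma(x')-\tau(x)}{x'}|+|\ip{\tau(x)}{x'-x}|
\le\ell(d')\,\eta+m\,\tau_{\max}\,\delta .
\]
Apply this once with $x$ an SO of $\ga$, and once with $x'$ an SO of $\ga'$.
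\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:basic}b), $\kappa(d')$ and $\ell(d')$ are locally bounded. By
Lemma~\ref{lem:both}, $\Co$ is locally bounded away from $0$ and $\rho$ is locally
bounded. Part a) now follows from Theorem~\ref{thm:main} with
$\omega_\ga(\delta)=O(\delta^\alpha)$, and part b) with $\delta=0$.

For c), let $x$ and $y$ be WE of $(\tau,d)$ and $(\tau,d')$, with user costs $L$
and $L'$. We have $\ip{\tau(x)}{x}=\ip{L}{d}$ and $\ip{\tau(x)}{y}\ge\ip{L}{d'}$,
and symmetrically for $\tau(y)$. Hence
\begin{equation}\label{eq:mono}
0\le\ip{\tau(y)-\tau(x)}{y-x}\le\ip{L'-L}{d'-d}.
\end{equation}
So $d\mapsto L(\tau,d)$ is a monotone map. By Mignot's theorem \cite{Mi}, a
monotone map from an open subset of $\R^\K$ to $\R^\K$ is differentiable almost
everywhere. Thus $\Ce(\tau,d)=\ip{L(\tau,d)}{d}$ is differentiable at almost every
$d$.

Next, $\Co(\tau,d)$ is non-decreasing in each $d_k$. By the theorems of Lebesgue
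and Fubini, $t\mapsto\Co(\tau,d+t\one)$ is differentiable at $t=0$ for almost every
$d$, where $\one$ is the all-ones vector. At such a $d$, monotonicity gives
$|\Co(\tau,d')-\Co(\tau,d)|=O(\|d'-d\|_\infty)$. Finally, for almost every $d$,
all $\tau_a$ are differentiable at $T(d)$.

Fix a $d$ with these three properties. Let $\ga'=(\sigma,d')$ have distance
$\Delta\to0$ from $(\tau,d)$. The first two properties give
$|\rho(\tau,d')-\rho(\tau,d)|=O(\Delta)$. On $[0,T(d')]$, the third gives
\[
|\sigma_a-\tau_a|\le\Delta+|\tau_a(T(d'))-\tau_a(T(d))|=O(\Delta).
\]
So Theorem~\ref{thm:main}, applied to $(\tau,d')$ and $(\sigma,d')$, yields
$|\rho(\sigma,d')-\rho(\tau,d')|=O(\Delta)$.
\end{proof}

\begin{remark}
The factor $\kappa$ is not needed when only the demands change and the $\tau_a$
have Lipschitz constant $M$. Indeed, \eqref{eq:mono} gives
\[
\|L'-L\|_\infty^2\le m\,\|\tau(y)-\tau(x)\|_2^2\le mM\,\|L'-L\|_\infty\,\delta,
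\]
and so $\|L'-L\|_\infty\le mM\delta$.
\end{remark}

\subsection{Optimality of the bounds}

Let $\overline D_\rho(\ga)$ and $\underline D_\rho(\ga)$ be the upper and lower
limits of $|\rho(\ga')-\rho(\ga)|/\|\ga'-\ga\|$ as $\ga'\to\ga$.
Theorem~\ref{thm:sharp}a) answers Open Question~4.2 of \cite{WM}: they coincide at
no game. Part b) shows that the exponent $\alpha$ in Corollary~\ref{cor:main}a) is
optimal, and that continuity of the cost functions alone gives no exponent at all.
Part c) concerns the constant.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[a)] Every game $\ga$ satisfies
$\underline D_\rho(\ga)=0<\overline D_\rho(\ga)$. In particular, the PoA has no
H\"older exponent larger than $1$ at any game.
\item[b)] Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and
non-decreasing, with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. There is
a game $\ga$ on two parallel arcs with $\omega_\ga(t)\le t+\omega(t)$, and there
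are games $\ga'\to\ga$, $\ga'\ne\ga$, with
$\rho(\ga')-\rho(\ga)\ge\frac12\omega(\|\ga-\ga'\|)$.
\item[c)] Let $H(d)$ be the least constant such that
$|\rho(\ga')-\rho(\ga)|\le H(d)\,\frac{\rho(\ga)}{\Co(\ga')}\,\|\ga-\ga'\|$ for all
games $\ga,\ga'$ with demand vector $d$. Then $|H(d)-\kappa(d)|\le\ell(d)$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Multiplying all cost functions by $1+\epsilon$ does not change the PoA. Hence
$\underline D_\rho(\ga)=0$.

Let $x$ be a WE of $\ga=(\tau,d)$. We claim that there are an arc $a$ and a $c>0$
such that some loads $y$ with
\[
y_a<x_a\qquad\text{and}\qquad y_a\tau_a(y_a)\ge c
\]
have total cost arbitrarily close to $\Co(\ga)$. If $\rho(\ga)>1$, let $y$ be an
SO. Some arc has $0<y_a<x_a$, since otherwise
$\ip{\tau(y)}{y}\ge\ip{\tau(x)}{y}\ge\Ce(\ga)$. If $\rho(\ga)=1$, then $x$ is an
SO. Take a used path $s$, another path $s'$ of the same O/D pair and an arc
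$a\in s\setminus s'$, and move a small amount of flow from $s$ to $s'$. This
proves the claim.

Given $\epsilon\in(0,1)$, choose such a $y$ of total cost at most
$\Co(\ga)+c\epsilon/2$. Multiply $\tau_a$ by a continuous non-decreasing function
that equals $1-\epsilon$ on $[0,y_a]$ and $1$ on $[x_a,\infty)$. In the resulting
game $\ga'$, the load $x$ is still a WE with the same cost, while
$\Co(\ga')\le\Co(\ga)-c\epsilon/2$. Thus
$\rho(\ga')-\rho(\ga)\ge c\epsilon/(2\Co(\ga))$, and
$0<\|\ga-\ga'\|\le\epsilon\tau_{\max}$. Hence $\overline D_\rho(\ga)>0$.

b) Put $\phi(t)=\min\{\omega(\max\{t-1,0\}),\,\omega(1),\,\frac17\}$ and
\[
\tau_1(t)=\min\{t,1\}+\phi(t),\qquad\tau_2(t)=1+\phi(t).
\]
Let $\ga=(\tau,2)$ and $\ga'=(\tau,2+2\eta)$ for small $\eta>0$. The bound on
$\omega_\ga$ holds because $\omega$ is subadditive. Both cost functions are
constant on $[2,\infty)$, so $\|\ga-\ga'\|=2\eta$. The equal split is a WE of both
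games. Hence $\Ce(\ga)=2$ and $\Ce(\ga')\ge2(1+\omega(\eta))$.

In $\ga$, the load $(\frac12,\frac32)$ costs at most $\frac14+\frac{12}7<2$, while
each load with $x_1\ge1$ costs at least $2$. So $\rho(\ga)>1$, and an SO has
$x_1<1$. Adding $2\eta$ to its first arc shows that $\Co(\ga')\le\Co(\ga)+4\eta$.
For small $\eta$ we conclude that
\[
\rho(\ga')-\rho(\ga)\ge\rho(\ga)\,\omega(\eta)-O(\eta)\ge\omega(\eta)
\ge\tfrac12\omega(2\eta).
\]

c) Theorem~\ref{thm:main} with $\delta=0$ gives $H(d)\le\kappa(d)+\ell(d)$. For
the games of Theorem~\ref{thm:slice}b), equation \eqref{eq:quot} and
Lemma~\ref{lem:both}b) give $H(d)\ge\kappa(d)/\rho(\ga)-\ell(d)$. Now let
$\rho(\ga)\to1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} can hold with equality. Take two parallel arcs with $d=1$,
so that $\kappa(d)=\ell(d)=1$, and let $\tau_1(t)=1+t$ and $\tau_2(t)=(3+t)/2$.
The WE is $(\frac23,\frac13)$ and the SO is $(\frac12,\frac12)$. For small
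$\epsilon$ there are cost functions $\sigma$ with $\|\tau-\sigma\|=\epsilon$ that
equal $\tau+\epsilon$ at the WE and $\tau-\epsilon$ at the SO. Then $\Ce$ rises by
$\epsilon$ and $\Co$ drops by $\epsilon$.
\end{remark}

\section{The size of the Lipschitz constant}\label{sec:size}

\subsection{General congestion games}

Call a game \emph{normalized} if $T(d)=1$ and all cost functions are at least $1$
and have Lipschitz constant $1$. Let $H_\gamma(m)$ be the least constant such that
\[
|\rho(\tau,d)-\rho(\sigma,d)|\le H_\gamma(m)\,\|\tau-\sigma\|^\gamma
\]
for all structures with at most $m$ resources and all normalized games $(\tau,d)$
and $(\sigma,d)$ on them. Theorem~\ref{thm:general} gives the price of each
improvement over the exponent $\frac12$.

\begin{theorem}\label{thm:general}
\begin{itemize}
\item[a)] $H_{1/2}(m)\le4m$, and $H_\gamma(m)=m^{(\gamma-1/2+o(1))m}$ for each
fixed $\gamma\in(\frac12,1]$.
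\item[b)] The supremum of $\kappa(d)/T(d)$ over all structures with at most $m$
resources and all $d$ is $m^{(1/2+o(1))m}$.
\end{itemize}
The lower bounds hold already for one O/D pair and affine cost functions.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} The upper bound in b) is Lemma~\ref{lem:basic}b). A
normalized game has $\Co\ge1$. It also has $\rho\le2$, by \eqref{eq:WE} and
$\tau_a(1)\le2\tau_a(0)$. So we may assume that $\epsilon=\|\tau-\sigma\|\le1$.

Let $x$ and $y$ be WE of $(\tau,d)$ and $(\sigma,d)$. We argue as in \cite{WM}.
Inequality \eqref{eq:WE} gives $\ip{\sigma(y)-\tau(x)}{y-x}\le0$, and so
\[
\|\tau(y)-\tau(x)\|_2^2\le\ip{\tau(y)-\tau(x)}{y-x}\le m\epsilon .
\]
Thus the user costs, and hence the WE costs, differ by at most
$\|\sigma(y)-\tau(x)\|_1\le2m\sqrt\epsilon$. The SO costs differ by at most
$m\epsilon$. Together with \eqref{eq:quot} and Theorem~\ref{thm:slice}a), this
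gives
\[
|\rho(\tau,d)-\rho(\sigma,d)|\le
\min\big\{4m\sqrt\epsilon,\ (m^{m/2+1}+2m)\,\epsilon\big\}.
\]
The minimum is at most the geometric mean with weights $2-2\gamma$ and
$2\gamma-1$. This is the upper bound in a).

\emph{Lower bounds.} Alon and V\~u \cite{AV} proved that the largest absolute
value $\chi$ of an entry of $Q^{-1}$, over all invertible
$Q\in\{0,1\}^{q\times q}$, is $q^{(1/2+o(1))q}$. Take an extremal $Q$, and permute
its rows and columns so that $|(Q^{-1})_{11}|=\chi$. Let $\bar Q$ be $Q$ with its
first row negated, and let $\mathbf e_1$ be the first unit vector.

There is one O/D pair, with demand $1$ and strategies $s_0,\dots,s_q$. There are
three kinds of resources.
\begin{itemize}
\item On $q$ \emph{main} resources, $s_0$ has the incidence vector $\mathbf e_1$,
and $s_j$ has the $0/1$-vector $\mathbf e_1+\bar Q_j$ for $j\ge1$, where
$\bar Q_j$ is the $j$-th column.
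\item One \emph{marker} has constant cost $2$ and belongs to $s_1$ only.
\item The \emph{balancing} resources have constant costs $2\cdot2^i$ for
$0\le i\le\log_2(q+2)$. If $s_j$ has $c_j$ resources of the first two kinds, it
also contains the balancing resources given by the binary digits of $q+2-c_j$.
\end{itemize}
Let $x$ be the load of the uniform flow $f_j=1/(q+1)$, and give the main resource
$a$ the cost $\tau_a(t)=2+t-x_a$. Every strategy costs $2q+4$ at $x$. So $x$ is a
WE, and no strategy contains another. The game is normalized and has
$q+O(\log q)$ resources.

Let $\sigma$ arise from $\tau$ by adding $\epsilon=(q+1)^{-3}\chi^{-2}$ to the
cost of the marker. Put $\lambda=-\epsilon(\bar Q^\top\bar Q)^{-1}\mathbf e_1$.
Add $\lambda_j$ to $f_j$ for $j\ge1$, and subtract $\sum_j\lambda_j$ from $f_0$.
The result is a flow, since $\|\lambda\|_1\le q^2\chi^2\epsilon\le1/(q+1)$. The
main loads change by $\bar Q\lambda$. So the cost of $s_j$ minus the cost of $s_0$
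is now $(\bar Q^\top\bar Q\lambda+\epsilon\mathbf e_1)_j=0$, and the new flow is a
WE of $\sigma$. The cost of $s_0$ has changed by
$(\bar Q\lambda)_1=-\epsilon(\bar Q^{-1})_{11}$. Hence
\[
|\Ce(\sigma,d)-\Ce(\tau,d)|=\chi\epsilon,
\]
and Theorem~\ref{thm:slice}a) gives $\kappa(d)\ge\chi$. This proves b).

The SO cost changes by at most $\epsilon$, and
$\Co(\sigma,d)\le\Ce(\sigma,d)\le2q+5$. By \eqref{eq:quot}, the PoA changes by at
least $(\chi-2)\epsilon/(2q+5)$. Choosing $q=m-O(\log m)$, we obtain
\[
H_\gamma(m)\ge\frac{(\chi-2)\,\epsilon^{1-\gamma}}{2q+5}
=\chi^{2\gamma-1}q^{-O(1)}=m^{(\gamma-1/2+o(1))m}.\qedhere
\]
\end{proof}

\subsection{Networks in which all paths are allowed}\label{sec:networks}

Now let $A$ be the arc set of a directed network, and let each $\S_k$ consist of
all loop-free paths from the origin $o_k$ to the destination $t_k$.
Theorem~\ref{thm:network} shows that the number of distinct origins governs the
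constant.

\begin{theorem}\label{thm:network}
\begin{itemize}
\item[a)] In a network with $n$ nodes and $\nu$ distinct origins,
$\kappa(d)\le2^{\nu n}\,T(d)$. If $\nu=1$, then $\kappa(d)\le(n-1)\,T(d)$.
\item[b)] There is a $c>0$ such that, for all sufficiently large $n$ and all
$2\le\nu\le n$, some acyclic network with at most $n$ nodes and at most $\nu$
origins has a demand vector with $\kappa(d)\ge2^{c\nu n}\,T(d)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:network}a)]
Let $F=F(u)$, and let $\xi\in\aff F$ be basic. For an origin $o$, let $G_o$ be the
union of the $u$-shortest paths of its O/D pairs with positive demand. Then
$\supp\xi\subseteq\bigcup_oG_o$.

Every directed path in $G_o$ is $u$-shortest. So two paths in $G_o$ from $o$ to
the same node extend, by a common continuation, to two $u$-shortest paths of one
O/D pair. It follows that $w\perp W_F$ if and only if there are node potentials
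$\pi^o$ with
\[
\pi^o(o)=0\qquad\text{and}\qquad w_{ij}=\pi^o(j)-\pi^o(i)
\quad\text{for all origins $o$ and all arcs $ij$ of }G_o .
\]

No non-zero vector of $W_F$ is supported in $\supp\xi$. Hence some $w\perp W_F$
has $w_a=\sgn\xi_a$ for all $a\in\supp\xi$. For every such $w$ and every $x\in F$,
\begin{equation}\label{eq:dual}
\|\xi\|_1=\ip{w}{\xi}=\ip{w}{x}=\sum_{k\in\K}d_k\,\pi^{o_k}(t_k).
\end{equation}

Eliminating $w$ leaves a solvable linear system in at most $\nu n$ potentials. Its
equations say that $\pi^o(o)=0$, that two potential differences agree on a common
arc of $G_o$ and $G_{o'}$, and that a potential difference equals $\sgn\xi_a$ on
an arc $a\in\supp\xi$. Each row, including its right-hand side, is integral and
has Euclidean norm at most $2$. By Cramer's rule and Hadamard's inequality, there
is a solution with all potentials at most $2^{\nu n}$ in absolute value. Now apply
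\eqref{eq:dual}.

If $\nu=1$, there are no equations of the second kind. We may then shift the
potentials on each connected component of $\supp\xi$ that does not contain $o$, so
that every component has a node of potential $0$. Then all potentials are at most
$n-1$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}b)]
Let $1\le r\le N$ and $N\ge2$. We build a network with $O(N)$ nodes and $O(r)$
origins in which ties between shortest paths double a perturbation $rN-1$ times.

\emph{The network.} For $1\le i\le r$, $1\le j\le N$ and $2\le v\le r+N$, take
nodes $\nd p_i,\nd p'_i,\nd l_i$, $\nd h_v$ and $\nd q_j,\nd q'_j,\nd r_j$. For all
$i,j,v$, take the following arcs with the stated lengths:
\[
\nd p_i\nd h_v,\ \nd p'_i\nd h_v:\ v^2-2iv,\qquad
\nd h_v\nd q_j,\ \nd h_v\nd q'_j:\ -2jv,\qquad
\nd l_i\nd r_j:\ -(i+j)^2 .
\]
A route from $\nd p_i$ or $\nd p'_i$ through $\nd h_v$ to $\nd q_j$ or $\nd q'_j$
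has length $(v-i-j)^2-(i+j)^2$. So it is shortest exactly for $v=i+j$. We name the
arcs
\[
a_{ij}=\nd p_i\nd h_{i+j},\qquad b_{ij}=\nd h_{i+j}\nd q_j,\qquad
c_{ij}=\nd l_i\nd r_j .
\]
They are pairwise distinct. The origins and destinations are new nodes, each with
two arcs, as listed in the table.
\begin{center}
\begin{tabular}{l|l|l|l}
O/D pair & arcs from origin to & arcs to destination from & named arcs\\ \hline
$(o^1_i,t^1_j)$ & $\nd p_i,\ \nd l_i$ & $\nd q'_j,\ \nd r_j$
 & $a_{ij}$ versus $c_{ij}$\\
$(o^2_i,t^2_j)$ & $\nd p'_i,\ \nd l_i$ & $\nd q_j,\ \nd r_j$
 & $b_{ij}$ versus $c_{ij}$\\
$(o^3_i,t^3_j)$, $j<N$ & $\nd p_i,\ \nd l_i$ & $\nd q_j,\ \nd r_{j+1}$
 & $a_{ij},b_{ij}$ versus $c_{i,j+1}$\\
$(o^4_i,t^4_i)$, $i<r$ & $\nd p_i,\ \nd l_{i+1}$ & $\nd q_N,\ \nd r_1$
 & $a_{iN},b_{iN}$ versus $c_{i+1,1}$
\end{tabular}
\end{center}
The arcs $o^3_i\nd l_i$, $\nd r_{j+1}t^3_j$ and $o^4_i\nd l_{i+1}$ get the lengths
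$2i$, $2j+1$ and $(i+2)^2-(i+N)^2$. The other new arcs get length $0$.

Each O/D pair then has exactly two shortest paths, one through a node $\nd h_v$
and one through an arc $\nd l\nd r$. The last column lists the named arcs on them.
The network is acyclic. Adding to each arc length a large multiple of the
difference of the topological indices of its ends gives positive lengths $u$ with
the same shortest paths. Give all $3rN-1$ pairs the same demand, and let $F=F(u)$.

\emph{A large basic point.} The space $W_F$ is spanned by the $3rN-1$ differences
of the two shortest paths of a pair. Let $J$ be the set of the $3rN-1$ named arcs
other than $c_{11}$. Order the cells $(i,j)$ lexicographically, and within a cell
order the pairs as in the table. Each difference then contains exactly one arc of
$J$ that occurs in no earlier difference, namely $a_{ij}$, $b_{ij}$, or the
$c$-arc of the next cell. So the restriction of these differences to $J$ is an
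invertible triangular matrix. Hence exactly one $\xi\in\aff F$ vanishes on $J$,
and this $\xi$ is basic.

Let $w$ equal $2^{t-1}$ on the three named arcs of the $t$-th cell, and $0$ on all
other arcs. By the table, $w\perp W_F$. The shortest paths of the pair
$(o^1_r,t^1_N)$ have $w$-length $2^{rN-1}$. Since $w\ge0$, each $x\in F$ satisfies
\[
\kappa(d)\ge\xi_{c_{11}}=\ip{w}{\xi}=\ip{w}{x}\ge\frac{2^{rN-1}}{3rN}\,T(d).
\]

\emph{Counting.} There are at most $9r+7N\le16N$ nodes and at most $4r$ origins.
For $r=1$, two origins suffice: move the length $2$ from $o^3_1\nd l_1$ to the arcs
$\nd r_{j+1}t^3_j$, and identify $o^3_1$ and its arcs with $o^1_1$ and its arcs.
Finally, choose $N=\lfloor n/16\rfloor$ and
$r=\min\{N,\max\{1,\lfloor\nu/4\rfloor\}\}$. Then $rN=\Omega(\nu n)$.
\end{proof}

\section{An application to the convergence rate of the PoA}\label{sec:app}

Let the $\tau_a$ be positive on $(0,\infty)$ and regularly varying with a common
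index $\beta>0$. Assume that $\tau_a(T)/\tau_b(T)\to\lambda_a\in(0,\infty)$ as
$T\to\infty$, for a fixed arc $b$ and all $a$. Put
\[
w(T)=\max_{a\in A,\ y\in[0,1]}
\Big|\frac{\tau_a(Ty)}{\tau_b(T)}-\lambda_ay^\beta\Big| .
\]
Wu and M\"ohring \cite{WM} gave the rate $O(\sqrt{w(T)})$ for the convergence of
the PoA to $1$, and the rate $O(1/\sqrt{\ln T})$ for the cost functions in b)
below. Theorem~\ref{thm:main} improves both.

\begin{corollary}
The following bounds hold as $T=T(d)\to\infty$, uniformly in $d/T$.
\begin{itemize}
\item[a)] $\rho(\tau,d)=1+O(w(T))$.
\item[b)] If $\tau_a(t)=\zeta_at^\beta\ln^\alpha(1+t)$ with
$\zeta_a,\alpha,\beta>0$, then $\rho(\tau,d)=1+O(1/\ln^2T)$.
\end{itemize}
\end{corollary}

\begin{proof}
a) The game $\ga'$ with demands $d/T$ and cost functions $\tau_a(Ty)/\tau_b(T)$
has the same PoA as $(\tau,d)$. Every load of $\ga'$ is at least $1/|\S|$ on some
arc, so $\Co(\ga')$ is bounded away from $0$ for large $T$. A game whose cost
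functions are monomials of one degree has PoA $1$, because its total cost is a
constant multiple of the potential $\sum_a\int_0^{x_a}\tau_a$, which a WE
minimizes. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}b), with $\ga$ the
game with demands $d/T$ and cost functions $\lambda_ay^\beta$.

b) We divide the cost functions by $T^\beta\ln^\alpha T$ instead, and compare with
the monomials $\zeta_ay^{\beta+\alpha/\ln T}$. For $y\le T^{-1/2}$, both functions
are $O(T^{-\beta/2})$. For $y\ge T^{-1/2}$, put $s=\ln y/\ln T\in[-\frac12,0]$.
Then
\[
\Big(\frac{\ln(1+Ty)}{\ln T}\Big)^\alpha=\big(1+s+O(T^{-1/2})\big)^\alpha
=y^{\alpha/\ln T}+O(s^2+T^{-1/2}).
\]
Since $y^\beta\ln^2y$ is bounded on $(0,1]$, the two games have distance
$O(1/\ln^2T)$. We conclude as in a).
\end{proof}

\section{Summary and future work}\label{sec:sum}

The pointwise H\"older exponent of the PoA is exactly $1$ at every game with
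Lipschitz continuous cost functions, as conjectured in \cite{WM}. For less regular
cost functions it can drop only through a change of the demands, and only at a
null set of demand vectors. The best Lipschitz constant of the WE cost on a demand
slice is $\kappa(d)$. It is linear in the number of nodes for a single origin, and
can be exponential as soon as there are two.

Some finer questions remain. For the PoA itself, Theorem~\ref{thm:sharp}c)
determines the best constant of a given structure only up to the additive term
$\ell(d)$. We have not determined the constant in the exponent of
$2^{\Theta(\nu n)}$, and we do not claim that the rates of Section~\ref{sec:app}
are optimal. It would also be useful to know which classes of multi-origin
networks have a polynomially bounded $\kappa(d)/T(d)$.

\end{document}
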